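\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\slie}{\mathfrak{sl}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\wmax}{\overline w}
\newcommand{\wmin}{\underline w}
\newcommand{\st}[1]{\langle #1\rangle}

\title[Typical principal spectra]{Almost all Frobenius seaweeds with a given number of blocks have unimodal principal spectrum}
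\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multiplicities in the Ooms spectrum of a Frobenius seaweed in $\slie_n$ were conjectured to be strictly unimodal. This is true for maximal parabolics, and Coll has recently shown that it is false in general. We prove that it holds with density one for every fixed number of blocks. Fix the numbers of top and bottom blocks, with sum $d\ge4$. The Frobenius seaweeds of this shape with $n\le N$ have cardinality of order $N^{d-1}$, and the proportion whose spectrum is strictly unimodal tends to $1$. No power saving is possible when $d\ge6$, because the number of nonunimodal spectra is then at least a constant times $N^{d-1}/(\log N)^{4(d-1)}$. The proof treats the winding-down of meanders as a continued fraction algorithm. We find an explicit finite invariant measure for this algorithm and express the spectrum through products of $SL_2$ characters indexed by its digits.
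\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex Frobenius Lie algebra, so that the form $F([x,y])$ is nondegenerate for some $F\in\g^*$. The principal element $\widehat F$ is defined by
\[
 F([\widehat F,x])=F(x)\qquad(x\in\g).
\]
The spectrum of $\operatorname{ad}\widehat F$, called the Ooms spectrum, does not depend on $F$ \cite{Ooms,GG}. For a Frobenius seaweed $\q(A\mid B)\subset\slie_n$ it fills an interval of integers $[1-D,D]$, and the multiplicities satisfy $h_j=h_{1-j}$ \cite{GG,CHM}. The spectrum is \emph{strictly unimodal} if $h_1>h_2>\dots>h_D$.

Duflo asked in 2009 whether these multiplicities are always unimodal (see \cite{GILM}), and Coll--Magnant--Wang conjectured strict unimodality \cite{CMW}. Mayers--Russoniello established unimodality for several explicit families \cite{MR}. For maximal parabolics, Giaquinto--Irving--Lauve--Mastnak proved unimodality \cite{GILM} and Coll proved strict unimodality \cite{CollMax}. Coll then disproved the general conjecture \cite{Coll}. He also showed that unimodality is equivalent to the existence of a symplectic $SL_2$ action extending the centered principal cocharacter, and he asked how frequently the sign pattern behind his examples occurs.

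Maximal parabolics are the seaweeds with three blocks in total. With four or more blocks, we know of no earlier result that decides unimodality for a positive proportion of Frobenius seaweeds. We show that the conjecture holds for almost all of them.

Fix $p,q\ge1$ and put $d=p+q$. Let $\cF_{p,q}(N)$ be the set of pairs of compositions $(A\mid B)$ of a common integer $n\le N$, with $p$ and $q$ parts, for which $\q(A\mid B)$ is Frobenius. Parabolics correspond to $p=1$.

\begin{theoremA}
Let $d\ge4$. Then $|\cF_{p,q}(N)|\asymp N^{d-1}$, and
\[
 \lim_{N\to\infty}
 \frac{\#\{(A\mid B)\in\cF_{p,q}(N):\ \text{the Ooms spectrum is strictly unimodal}\}}{|\cF_{p,q}(N)|}=1.
\]
\end{theoremA}

The theorem concerns the exact multiplicities at every eigenvalue, including the extreme ones. By \cite[Theorem~C]{Coll}, almost every Frobenius parabolic with a given number of blocks therefore carries the symplectic $SL_2$ action just mentioned. The exceptional set is only logarithmically thin.

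\begin{theoremB}
Let $d\ge6$. There is $c>0$ such that, for all large $N$, at least
\[
 c\,N^{d-1}(\log N)^{-4(d-1)}
\]
members of $\cF_{p,q}(N)$ have a spectrum that is not unimodal.
\end{theoremB}

Both results come from a continued fraction expansion of the pair of compositions. Allow real parts, and suppose that the first parts satisfy $a_1>b_1$. Outside a null set there are a unique integer $k\ge0$ and unique $a',b'>0$ with
\begin{equation}\label{eq:step}
 a_1=(k+1)a'+(k+2)b',\qquad b_1=ka'+(k+1)b'.
\end{equation}
We call $k$ the \emph{digit} and put
\begin{equation}\label{eq:T}
 T(a_1,a_2,\ldots\mid b_1,b_2,\ldots)=(a',b',a_2,\ldots\mid b_2,\ldots).
\end{equation}
If $b_1>a_1$, exchange the two sides. The map $T$ preserves the total number of parts, and it has an analogue of the Gauss measure.

\begin{theoremC}
Let $d\ge4$. On pairs of real compositions with $d$ parts in total, the density
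\[
 \rho=\Bigl(\frac1{b_1+a_2}+\frac1{a_1+b_2}\Bigr)\prod_i\frac1{a_i+a_{i+1}}\prod_i\frac1{b_i+b_{i+1}},
\]
in which a summand involving a missing part is omitted, defines a finite $T$-invariant measure $\mu$ on rays. For $y\ge2$,
\[
 \mu\{k\ge y\}\ll\frac1y,\qquad
 \mu\Bigl\{\frac{\text{largest part}}{\text{smallest part}}\ge y\Bigr\}\ll\frac{(\log y)^d}{y}.
\]
\end{theoremC}

Put $L=\log N$. A typical expansion has about $L$ digits, and the largest few have order $L$. A large digit spreads part of the meander uniformly over an interval of potentials. Typically these digits act almost independently, and classical theorems on convolutions then give unimodality on the scale $L$. An exponential change of measure handles larger eigenvalues, and an exact decomposition into $SL_2$ characters handles the edge of the spectrum. The exceptions in Theorem~B arise when two large digits act in succession on the same part of the meander.

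The map $T$ accelerates the reduction of Panyushev \cite{Pan} and the winding-down moves of \cite{CMW}. Delecroix used the link between such meanders and interval exchanges to count them asymptotically \cite{Del}. The count in Theorem~A is thus not the new part, and we include its short proof for completeness. Our treatment of $T$ is modelled on the theory of Rauzy induction. The density $\rho$ was found by Veech's suspension method \cite{Veech}, the acceleration is in the spirit of Zorich \cite{Zorich}, and the return estimate follows the strategy of Kerckhoff \cite{Ker} and Avila--Gou\"ezel--Yoccoz \cite{AGY}. We prove directly all the dynamical statements that we use.

Section~2 fixes conventions, and Section~3 computes the effect of $T$ on the spectrum. Section~4 proves Theorem~C. Sections~5 and~6 describe a typical expansion, and Section~7 shows that such an expansion forces strict unimodality. Theorems~A and~B are deduced in Section~8. Section~9 lists the remaining questions, and Appendix~A checks the basic formulas on an example.

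\section{Seaweeds, meanders, and principal spectra}

Throughout, $d\ge4$ is fixed. Implied constants and constants $c,C>0$ depend only on $d$ unless we say otherwise. For a Laurent polynomial $G$, write $G_j$ for its coefficients and $G^\vee(z)=G(z^{-1})$.

The seaweed $\q(A\mid B)$ is spanned by the traceless diagonal matrices, the $E_{ij}$ with $i>j$ in one $A$-block, and the $E_{ij}$ with $i<j$ in one $B$-block. Its meander has vertices $1,\ldots,n$, with nested top arcs in each $A$-block and nested bottom arcs in each $B$-block. The seaweed is Frobenius exactly when the meander is a single path \cite{DK}. In that case choose an integer potential $\psi$ with $\psi_j=\psi_i+1$ on each top arc $i<j$ and $\psi_j=\psi_i-1$ on each bottom arc $i<j$. The traceless part of $\operatorname{diag}(\psi_i)$ is a principal element, so $E_{ij}$ has eigenvalue $\psi_i-\psi_j$ \cite{GG,MR}.

Number the blocks $1,\ldots,d$ in the order $b_q,\ldots,b_1,a_1,\ldots,a_p$. The \emph{histogram} $U_i$ is the sum of $z^{\psi_v}$ over the vertices $v$ of block $i$. Put
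\[
 H=\sum_jh_jz^j,\qquad \Pi=\sum_{i=1}^dU_iU_i^\vee .
\]
Counting matrix units gives $H+H^\vee=\Pi-2$. Since $H=zH^\vee$, the centered character $\Theta=z^{-1/2}H$ satisfies
\begin{equation}\label{eq:Pi}
 (z^{1/2}+z^{-1/2})\Theta=\Pi-2,
 \qquad\text{and}\qquad h_j+h_{j+1}=\Pi_j\quad(j\ge1).
\end{equation}

A \emph{string} of length $\ell$ is a monomial times $1+z+\dots+z^{\ell-1}$. The string $\st\ell$ centered at exponent $0$ is an irreducible $SL_2$ character. A product of strings has symmetric, log-concave coefficients. Suppose it has center $\gamma$, top degree $e$, and longest factor of length $\ell$. The Clebsch--Gordan rule shows that
\begin{equation}\label{eq:CG}
 \text{its coefficient at $j$ exceeds that at $j+1$ whenever }\gamma+\ell/2\le j\le e .
\end{equation}

A law on $\R$ is \emph{unimodal} if its distribution function is convex to the left of some point, called a mode, and concave to the right. We use four classical facts, for which see \cite{DJ}.
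\begin{enumerate}
\item[(U1)] The difference of two independent copies of a unimodal variable is unimodal (Hodges--Lehmann).
\item[(U2)] A convolution of symmetric unimodal laws is unimodal (Wintner).
\item[(U3)] A weak limit of unimodal laws is unimodal.
\item[(U4)] A mode lies within $\sqrt3$ standard deviations of the mean (Johnson--Rogers).
\end{enumerate}

\section{Winding steps and routes}

For $1\le t<d$, let
\[
 \cC_t=\{x\in\R_{>0}^d:\ x_1+\dots+x_t=x_{t+1}+\dots+x_d\},
\]
and let $n(x)$ be the common sum. Here $t$ is the number of bottom blocks. The blocks $a_1=x_{t+1}$ and $b_1=x_t$ are called \emph{exposed}.

We call \eqref{eq:T} a \emph{top step}. It maps into $\cC_{t-1}$, and its mirror image, a \emph{bottom step}, maps into $\cC_{t+1}$. The larger exposed block is the \emph{winner}. In a top step we identify $a_1$ with $a'$ and $b_1$ with $b'$, and similarly in a bottom step. With this convention:
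\begin{itemize}
\item no block ever grows, and the winner stays exposed;
\item if $a_1>2b_1$, then $k=0$, $a'=a_1-2b_1$ and $b'=b_1$.
\end{itemize}
The inverse of a step is linear, preserves the integer lattice, has determinant $\pm1$, and is defined on the whole target cone. A \emph{word} is a finite sequence of composable steps.

\begin{proposition}\label{prop:step}
A step applied to an integer vector, with $a',b'>0$, preserves the property of being Frobenius or not. In the Frobenius case the potentials can be normalized so that the histograms of the other blocks are unchanged. For a top step, the histograms $P,Q,P',Q'$ of $a_1,b_1,a',b'$ satisfy
\begin{equation}\label{eq:hist}
 P=[k+1]P'+[k+2]Q',\qquad Q=\zeta\bigl([k]P'+[k+1]Q'\bigr),
\end{equation}
where $\zeta=z^{-1}$ and $[\ell]=1+\zeta+\dots+\zeta^{\ell-1}$. The centered characters before and after the step satisfy
\begin{equation}\label{eq:increment}
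\begin{split}
 \Theta-\Theta'={}&\st k\st{k+1}P'P'^\vee+\st{k+1}\st{k+2}Q'Q'^\vee\\
 &+\st{k+1}^2\bigl(\zeta^{-1/2}P'Q'^\vee+\zeta^{1/2}Q'P'^\vee\bigr).
\end{split}
\end{equation}
For a bottom step the same formulas hold with the sides exchanged and $\zeta=z$.
\end{proposition}

\begin{proof}
Write $a=a_1>b=b_1$. Contract the top arcs $\{i,a+1-i\}$ for $i\le\min(b,a-b)$. Move each vertex $i\le b$ to position $a+1-i$ and give it potential $\psi_i+1$. The contracted arcs are disjoint edges of a graph of maximum degree two, so the single-path property is unaffected. The first bottom block becomes a top block with histogram $zQ$.

If $a>2b$, the result is the meander of $(a-2b,b,a_2,\ldots\mid b_2,\ldots)$ with its potential. The histograms $P',Q'$ of its first two top blocks satisfy $Q=\zeta Q'$ and $P-Q=P'+Q'$.

If $b<a<2b$, the result is the meander of $(b,a_2,\ldots\mid 2b-a,b_2,\ldots)$. The middle arcs of the old top block are reflected and become the arcs of the new bottom block. The new exposed histograms $\widetilde P,\widetilde Q$ satisfy $Q=\zeta\widetilde P$ and $P-Q=\widetilde P-\widetilde Q$.

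A step consists of $k$ moves of the second kind followed by one of the first. Hence $P-Q=P'+Q'$ and $Q=\zeta^{k+1}Q'+\zeta[k](P'+Q')$, which is \eqref{eq:hist}. To obtain \eqref{eq:increment}, substitute \eqref{eq:hist} in \eqref{eq:Pi} and use
\[
 \st\ell^2+\st{\ell+1}^2-1=\st2\st\ell\st{\ell+1},\qquad \st\ell+\st{\ell+2}=\st2\st{\ell+1}.\qedhere
\]
\end{proof}

Each step thus has a $d\times d$ matrix expressing the old histograms through the new ones. Every nonzero entry is a string with one end at exponent $0$ or $\pm1$; an entry $1$ counts as a string of length one. The matrix $M(z)$ of a word is the product of these matrices, and $M(1)$ is the inverse map on block sizes. A \emph{route} through a word is a sequence of block indices along which all matrix entries are nonzero. Each entry of $M(z)$ is a sum, over routes, of products of strings.

\begin{lemma}\label{lem:growth}
A word of $r$ steps satisfies $r\ll\log(2\|M(1)\|)$, where $\|\cdot\|$ is the largest entry.
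\end{lemma}

\begin{proof}
Fix a small $\epsilon>0$. A step in which the loser is at least $\epsilon$ times the winner multiplies $\prod x_i$ by at most $1-2\epsilon$. Suppose that $d^2$ consecutive steps include no such step. During them no block shrinks by more than a factor $2$. The winner stays exposed, so each new winner is larger than the previous one by a factor exceeding $1/\epsilon$. There are therefore at most $d$ successive winners. Each wins fewer than $d$ times in a row, which is a contradiction. Hence $\prod x_i$ decays exponentially along any word. Apply this to $x=M(1)x^*$ for a fixed $x^*$.
\end{proof}

Consider the word with all digits $1$ in which $t$ goes from $2$ down to $1$, up to $d-1$, and back to $2$. Its square has a matrix with no zero entry. Let $\m_0$ be its fifth power. Then any two indices are joined by a route through $\m_0$ that contains a string of length $2$. We call $\m=\m_0\m_0$ the \emph{mixing word}.

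\section{The invariant measure}

\begin{proof}[Proof of Theorem~C]
The density $\rho$ is homogeneous of degree $1-d$ on cones of dimension $d-1$, so it defines a measure on rays. The inverse steps preserve volume. For invariance, it therefore suffices to show that the sum of $\rho$ over the preimages of $x$ is $\rho(x)$.

Let $x=(a',b',\alpha,\ldots\mid\beta,\ldots)$, and put $E=a'+b'$ and $u_k=b'+kE$. The preimages under top steps are $(u_{k+1},\alpha,\ldots\mid u_k,\beta,\ldots)$ for $k\ge0$. Omitting the factors that involve only $\alpha$, $\beta$ and later parts, the value of $\rho$ at this preimage is
\[
 \frac{\frac1{u_k+\alpha}+\frac1{u_{k+1}+\beta}}{(u_{k+1}+\alpha)(u_k+\beta)}
 =\frac1E\left(\frac1{(u_k+\alpha)(u_k+\beta)}-\frac1{(u_{k+1}+\alpha)(u_{k+1}+\beta)}\right).
\]
The sum over $k$ is $1/\bigl(E(b'+\alpha)(b'+\beta)\bigr)$, which gives the first summand of $\rho(x)$. If $\alpha$ is missing, the terms are $1/\bigl((u_k+\beta)(u_{k+1}+\beta)\bigr)$. Their sum is $1/\bigl(E(b'+\beta)\bigr)$, with the same conclusion. Bottom steps give the second summand.

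Each summand of $\rho$ is $\prod(x_i+x_j)^{-1}$ over the edges of a tree on the $d$ blocks. Work in the region $1<\max x_i\le2$ and divide it into boxes $2^{-n_i}<x_i\le2^{1-n_i}$. A box has volume $\ll\prod2^{-n_i}$. The integral of a summand over the box is therefore
\begin{equation}\label{eq:box}
 \ll\prod_i2^{-n_i}\prod_{\text{edges }ij}2^{\min(n_i,n_j)}=2^{-\sum_{r\ge1}c_r},
\end{equation}
where $c_r$ is the number of components of the forest induced on $\{i:n_i\ge r\}$. Since $c_r\ge1$ for $r\le\max n_i$, this proves finiteness and the second estimate.

For the first estimate consider a top step with $k\ge y$, so that $0<a_1-b_1\le b_1/y$. Let $\nu$ be the least $n_i$ among the unexposed blocks. Use $a_1-b_1$ as a coordinate in place of $a_1$, and eliminate a largest unexposed block by means of the linear relation. This shows that the part of a box where $k\ge y$ satisfies \eqref{eq:box} with an extra factor $2^\nu/y$. The boxes with $\nu=0$ thus contribute $O(1/y)$.

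If $\nu>0$, both exposed blocks have order $1$. When there are at least two top blocks, deleting the exposed blocks disconnects the tree, so $c_r\ge2$ for $2\le r\le\nu$. The boxes with a given $\nu$ then contribute $O(2^{-\nu}/y)$. When there is one top block, $a_1-b_1$ is the sum of the unexposed blocks, so $2^{-\nu}\ll1/y$. The boxes with a given $\nu$ then contribute $O(2^{-\nu})$ by \eqref{eq:box}. In both cases the sum over $\nu$ is $O(1/y)$.
\end{proof}

\section{Return to the mixing word}

A \emph{size form} on $\cC_t$ is a linear form $S$ that is positive on $\overline{\cC_t}\setminus\{0\}$. It has a unique expression $S=\sum v_ix_i$ in which the least top and least bottom coefficients are equal, and then all $v_i>0$. The \emph{weight} of block $i$ is
\[
 w_i=\frac1{\max\{x_i:S(x)=1\}}=v_i+\min_jv_j .
\]
Let $\wmax$ and $\wmin$ be the largest and smallest weights. The value $\wmin$ is attained on both sides. We call $S$ \emph{balanced} if $\wmax\ll\wmin$.

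Give $x$ the law $\PP_S$ with density proportional to $e^{-S}$. Conditional on the first steps forming a word with matrix $M$, the current vector has law $\PP_{S\circ M(1)}$. This Markov property will be used at stopping times. Weights always refer to the current form. They never decrease, because no block grows, and $\wmax\to\infty$ by Lemma~\ref{lem:growth}.

Let $v_a,v_b$ be the coefficients of the exposed blocks and put $g=v_a+v_b$, so that $\wmin\le g\le2\wmax$. After a top step with digit $k$, the blocks $a'$ and $b'$ have coefficients
\begin{equation}\label{eq:newcoef}
 v_a+kg\quad\text{and}\quad v_a+(k+1)g ,
\end{equation}
and the other coefficients are unchanged. The new largest weight is at most $(k+1)g+2\wmax$.

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item[(i)] If $e$ is a block of least weight on either side, then $\int e^{-S}\asymp\prod_{i\ne e}w_i^{-1}$.
\item[(ii)] For every $i$, $\PP_S(w_ix_i\le\epsilon)\ll\epsilon$.
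\item[(iii)] Suppose $\wmax\le Y$, and let $\tau$ be the first time at which $\wmax>Y$. Then $\PP_S(\wmax(\tau)>RY)\ll1/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the coordinates other than $x_e$. The inequality $S\ge\max w_ix_i$ gives the upper bound in (i). For the lower bound, let $e'$ be a lightest block on the other side. Restrict to $d\le\wmin x_{e'}\le2d$ and to $w_ix_i\le1$ for $i\ne e,e'$. On this set $x_e>0$ and $S\ll1$. The same upper bound, with $e\ne i$, gives (ii).

For (iii), consider a time before $\tau$ and put $k_0=\lceil2Y/g\rceil$. After a top step with digit $k\ge k_0$, the weights of $a'$ and $b'$ exceed $Y$ and have order $kg$. The other weights are nondecreasing in $k$. By (i), the probability of this step is comparable to $k^{-2}$ times a nonincreasing function of $k$. For large $R$, the inequality $\wmax>RY$ after the step requires $k\gg Rk_0$. Its conditional probability is thus $O(1/R)$ times that of $\wmax>Y$. Bottom steps are the same. Summing over all times before $\tau$ proves (iii).
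\end{proof}

\begin{proposition}\label{prop:return}
There is $\eta\in(0,1/4]$ with the following property. For any size form, let $G$ be the factor by which $\wmax$ has grown when a copy of $\m$ is first completed. Then $\PP_S(G>R)\ll R^{-\eta}$.
\end{proposition}

\begin{proof}
Scale so that $\wmax=1$. Given $K_0\ge1$, call a block \emph{heavy} if its initial weight is at least $1/K_0$, and \emph{light} otherwise. Suppose there are light blocks. We claim that there are $K,K_1,c'>0$, depending only on $K_0$ and $d$, such that with probability at least $c'$ some light weight exceeds $1/K$ at a time when $\wmax\le K_1$.

We may assume that all light weights start at most $1/K$. Both sides contain a light block. Let $\mathcal N$ be the event that $S(x)\le C_1$ and every heavy block has size in $[1,2]$, except that the exposed top block, if heavy, has size in $[5d,6d]$. For a suitable $C_1=C_1(d)\ge1$, the proof of Lemma~\ref{lem:weights}(i), with a larger range for $x_{e'}$, gives $\PP_S(\mathcal N)\ge c_1(K_0)>0$.

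On $\mathcal N$, all heavy blocks keep size at least $1$ as long as all light blocks have size greater than $12d$. Indeed, while both exposed blocks are heavy, the top one wins with digit $0$ and loses at most $4$ each time. A light block is exposed after fewer than $d$ such steps. From then on the winner is light and stays exposed, and a heavy loser keeps its size.

Let $\tau$ be the first time at which a light weight exceeds $1/K$ or some weight exceeds $C_1$. Let $\mathcal B$ be the event that no light weight exceeds $1/K$ at time $\tau$. On $\mathcal N\cap\mathcal B$ some heavy block has size less than $1$ at time $\tau$, because $w_ix_i\le S\le C_1$. Since blocks never grow, some light block has size at most $12d$ at time $\tau$. By Lemma~\ref{lem:weights}(ii), applied at time $\tau$, we get $\PP_S(\mathcal N\cap\mathcal B)\ll1/K$. For large $K$, the complement of $\mathcal B$ therefore has probability at least $c_1/2$. Lemma~\ref{lem:weights}(iii) now gives the claim for large $K_1$.

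Apply the claim at most $d$ times, each time enlarging $K_0$ and gaining a heavy block. With probability bounded below, we reach a balanced form while $\wmax$ grows by a bounded factor. From a balanced form, a short connecting word followed by $\m$ has probability bounded below, by Lemma~\ref{lem:weights}(i). So from any size form, with probability at least $c$, a copy of $\m$ is completed before $\wmax$ grows by more than a factor $C_2$.

Make successive trials, each ending at such a success or when the growth first exceeds $C_2$. By Lemma~\ref{lem:weights}(iii), the growth $G'$ in one trial satisfies $\PP(G'>R)\ll1/R$, conditionally on the past. For small $\eta$ we therefore have $\EE\,G'^\eta\le2$ and $\EE[G'^\eta;\text{failure}]\le1-c/2$. Summing over the number of trials gives $\EE\,G^\eta\ll1$.
\end{proof}

\section{Typical words}

From now on $L=\log N$, $\kappa=\eta/4$, and the initial size form is $n(x)$, which is balanced. The \emph{renewal times} are defined successively: each is the first completion of a copy of $\m$ begun after the previous renewal, or after time $0$ in the case of the first. The form is balanced at each renewal, and $\wmax$ at least doubles from one renewal to the next. The \emph{stopped word} is the expansion up to the first renewal with $\wmax\ge N/\sqrt L$.

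Cut the stopped word at the midpoint of each copy of $\m$ that defines a renewal. We call the pieces \emph{segments}. All but the first and last have the form $\m_0\mathfrak u\m_0$, and these are called \emph{inner}. The \emph{width} $\Delta_\sigma$ of a segment $\sigma$ is the largest sum of string lengths along a route through $\sigma$. An inner segment is \emph{$y$-good} if it contains a digit in $[y,2y)$ and both its width and its norm $\|M(1)\|$ are at most $C_0y$. The constant $C_0=C_0(d)$ is fixed in the proof below.

We say that a stopped word with digits $k_i$ is \emph{$K$-regular} if the following hold.
\begin{enumerate}
\item[(R1)] The final form has $\wmax\le NL^{-1/4}$, and
\[
 \sum_i(k_i+2)\le KL\log L,\qquad \sum_\sigma\Delta_\sigma^{3/2}\le KL^{3/2}.
\]
\item[(R2)] On each route through each segment, the strings other than a longest one have total length at most $L^{1-\kappa/2}$.
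\item[(R3)] Any two segments of width greater than $L^{1-\kappa/3}$ are separated by at least $\sqrt{\log L}$ segments.
\item[(R4)] There is a cut such that, for every power of two $y$ with $2\le y\le L/K$, each side of the cut contains at least $L/(Ky)$ segments that are $y$-good.
\end{enumerate}
By (R1) and Lemma~\ref{lem:growth}, a regular word has $O(L)$ steps.

\begin{proposition}\label{prop:regular}
$\displaystyle\lim_{K\to\infty}\liminf_{N\to\infty}\PP(\text{the stopped word is $K$-regular})=1$.
\end{proposition}

\begin{proof}
We say ``with high probability'' for probability $1-o(1)$ as $N\to\infty$.

\emph{Renewals.} Each dyadic range of $\wmax$ contains at most one renewal. By Proposition~\ref{prop:return}, the final $\wmax$ exceeds $NL^{-1/4}$ with probability
\begin{equation}\label{eq:overshoot}
 \ll\sum_{i\ge0}(2^iL^{1/4})^{-\eta}=o(1).
\end{equation}
So only the first $O(L)$ steps matter. With high probability, $\wmax$ grows by a factor at most $L^{2/\eta}$ between consecutive renewals. Each segment then has $O(\log L)$ steps, by Lemma~\ref{lem:growth}. Markov's inequality for $\wmax^{\,\eta/2}$ shows that, with high probability, the stopped word has at least $cL$ segments.

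\emph{Digits.} For a balanced form, the law of the ray of $x$ is at most $C\mu$. By Theorem~C,
\begin{equation}\label{eq:digit}
 \PP(k_i\ge y)\ll1/y
\end{equation}
for each $i$. The same holds conditionally on the past when $i$ is counted from a renewal. With probability $1-O(1/K)$, all of the first $O(L)$ digits are at most $KL$. Truncating there and applying Markov's inequality, we obtain
\begin{equation}\label{eq:sums}
 \sum_i(k_i+2)\le KL\log L,\qquad\sum_i(k_i+2)^{3/2}\le\tfrac14KL^{3/2}
\end{equation}
with probability $1-O(K^{-1/2})-o(1)$.

If $\wmax/\wmin\ge y$ at some time, then with conditional probability at least $c$ two block sizes have ratio $\gg y$. This follows from Lemma~\ref{lem:weights}(ii) and $w_ix_i\le S$. Theorem~C and a union bound show that, with high probability, $\wmax\le L^{1.1}\wmin$ at all of the first $O(L)$ times.

\emph{Large digits.} Call a step \emph{large} if its digit is at least $L^{1-\kappa}$. The expected number of large steps is $O(L^\kappa)$. Let step $i$ be large, and suppose $\wmax\le L^{1.1}\wmin$ just before it. With $g$ as in \eqref{eq:newcoef}, just after it we have
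\[
 \wmax\le(k_i+1+2L^{1.1})g\ll L^{0.1+\kappa}k_ig .
\]
Suppose that a route passes through the two active blocks of step $i$ and through those of a later large step in the same segment. By \eqref{eq:newcoef}, some weight is at least $L^{1-\kappa}k_ig$ before the next renewal. So $\wmax$ has grown since step $i$ by a factor at least $L^{1/2}$. By Proposition~\ref{prop:return}, this has conditional probability $O(L^{-\eta/2})$. Since $\kappa<\eta/2$, with high probability there is no such route. On every route through a segment, the strings other than a longest one then have total length $O(L^{1-\kappa}\log L)$. This proves (R2).

It follows that $\Delta_\sigma\le\max_{i\in\sigma}(k_i+2)+\Delta'_\sigma$, where $\Delta'_\sigma\le L^{1-\kappa/2}$ and $\sum_\sigma\Delta'_\sigma\le KL\log L$. Thus $\sum_\sigma(\Delta'_\sigma)^{3/2}=o(L^{3/2})$, and \eqref{eq:sums} gives (R1).

A segment of width greater than $L^{1-\kappa/3}$ contains a large step. By \eqref{eq:digit}, the conditional probability of another large step within $(\log L)^2$ steps after the next renewal is $O(L^{\kappa-1}(\log L)^2)$. Multiplying by $L^\kappa$, and recalling that segments have $O(\log L)$ steps, we get (R3).

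\emph{Good segments.} At a renewal the form is balanced, and each side has at least two blocks because $t=2$ and $d\ge4$. By Lemma~\ref{lem:weights}(i), a top step with digit $k\ge2$ has probability $\asymp k^{-2}$. A digit in $[y,2y)$ therefore comes next with probability $\gg1/y$. Given this, Proposition~\ref{prop:return} shows that the segment has norm $O(y)$ with probability at least $1/2$. Its width is then $O(y)$, by Lemma~\ref{lem:growth} and the inequality $\sum(\ell_i-1)\le\prod\ell_i$. This fixes $C_0$.

Each inner segment is thus $y$-good with conditional probability $\gg1/y$. Split the first $cL$ segments into two halves. By Chernoff's inequality, each half contains $\gg L/y$ good segments, except with probability $O(e^{-c'L/y})$. The sum of these bounds over powers of two $y\le L/K$ tends to $0$ as $K\to\infty$. This proves (R4).
\end{proof}

\section{Regular words force unimodality}

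\begin{theorem}\label{thm:criterion}
Fix $K$. For all large $N$, every Frobenius seaweed with $n\le N$ whose expansion begins with a $K$-regular stopped word has a strictly unimodal spectrum.
\end{theorem}

In this section constants may also depend on $K$. If the theorem fails, there is a sequence of such seaweeds, with $N\to\infty$, and of indices $1\le j\le D$ with $h_j\le h_{j+1}$. After passing to a subsequence, we are in one of three cases:
\begin{enumerate}
\item[(I)] $j/L$ has a finite limit;
\item[(II)] $j/L\to\infty$ and $j\le2D/3$;
\item[(III)] $j/L\to\infty$ and $j>2D/3$.
\end{enumerate}
We show that $h_j>h_{j+1}$ eventually in each case.

Call the seaweed left after the stopped word \emph{terminal}. It has $O(\sqrt L)$ vertices, so we may take its potentials to be $O(\sqrt L)$. Also $n\gg N/\sqrt L$.

\subsection{Random routes}

Fix a block $i$ and a number $\theta$ with $|\theta|\le1$. Then $U_i(e^\theta z)/U_i(e^\theta)$ is the generating function of a random variable $X$, whose law we call \emph{tilted by $\theta$}. By \eqref{eq:hist}, it is sampled by choosing a route, a monomial in each string of the route, and a terminal vertex. Each choice has weight $e^{\theta X}$, where $X$ is the sum of the exponents. Given the route, the exponents are independent. Let $X_\sigma$ be the contribution of the segment $\sigma$, so that $|X_\sigma|\le\Delta_\sigma$.

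\begin{lemma}\label{lem:chain}
The following statements hold, also after conditioning on the indices of the route at any set of cuts.
\begin{enumerate}
\item[(i)] The dependence between the parts of the route before and after $r$ consecutive segments is $O(e^{-cr})$ in total variation. For any set $\Sigma$ of segments,
\[
 \operatorname{Var}\sum_{\sigma\in\Sigma}X_\sigma\ll\sum_{\sigma\in\Sigma}\Delta_\sigma^2 .
\]
\item[(ii)] Given the indices at all cuts, the segments are independent, and the route contains a string of length $2$ in any given inner segment with probability at least $c$. If $|\theta|y\le4$, it contains a string with length in $[y,2y+1]$ in any given $y$-good segment with probability at least $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The indices at the cuts form a Markov chain, and the segments are independent given this chain. If a word begins and ends with $\m_0$, then
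\begin{equation}\label{eq:comparable}
 \text{all entries of $M(e^\theta)$ are comparable, uniformly for $|\theta|\le1$.}
\end{equation}
Hence any two rows of the transition matrix across an inner segment are comparable, and this transition contracts total variation by a factor $1-c$. It follows that
\[
 |\operatorname{Cov}(X_\sigma,X_{\sigma'})|\ll\Delta_\sigma\Delta_{\sigma'}e^{-cr}
\]
for segments at distance $r$. This proves (i).

The first estimate in (ii) follows from the choice of $\m_0$, on conditioning on the index at the end of the initial $\m_0$. In a $y$-good segment, any two end indices are joined by a route containing a string with length in $[y,2y+1]$. For $\theta=0$ this route has weight at least $y$, out of a total at most $C_0y$. Tilting changes weights by a factor at most $e^{4C_0}$.
\end{proof}

By (R1), for every $\delta>0$,
\begin{equation}\label{eq:narrow}
 \#\{\sigma:\Delta_\sigma>\delta L\}\le K\delta^{-3/2},\qquad
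 \sum_{\Delta_\sigma\le\delta L}\Delta_\sigma^2\le K\delta^{1/2}L^2,\qquad
 \max_\sigma\Delta_\sigma\ll L .
\end{equation}

\subsection{Case (I): the central range}

Take $\theta=0$. Let $X^{(1)}$ and $X^{(2)}$ be the sums of the $X_\sigma$ on the two sides of the cut in (R4). For $|t|\le\pi$, the uniform law on a string of length at least $2\pi/|t|$ has characteristic function of modulus at most $1/2$ at $t$. Condition on the route, and apply (R4) and Lemma~\ref{lem:chain}(ii) with $2\pi/|t|\le y<4\pi/|t|$. We find that the characteristic functions of $X^{(1)}$, $X^{(2)}$ and $X$ are all
\begin{equation}\label{eq:fourier}
 O(e^{-cL|t|})\qquad(|t|\le\pi).
\end{equation}
When $y>L/K$ this bound is trivial.

The variances are $O(L^2)$. Let a tilde denote an independent copy. Along a subsequence, $(X^{(r)}-\widetilde X^{(r)})/L$ converges in law for $r=1,2$. By \eqref{eq:fourier}, the limits have even, real-analytic densities $f_1$ and $f_2$.

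We claim that $f_1$ and $f_2$ are unimodal and that $(X-\widetilde X)/L$ has limit density $f=f_1*f_2$. Discard the terminal vertex and the segments of width at most $\delta L$. By Lemma~\ref{lem:chain}(i) and \eqref{eq:narrow}, this changes each normalized difference by a centered variable of variance $O(\delta^{1/2})+o(1)$. Boundedly many segments remain, and they are asymptotically independent by (R3). By (R2), each remaining $X_\sigma$ is within $o(L)$ of a variable that, given the route, is uniform on a real interval with an endpoint at $0$. A mixture of such laws is unimodal with mode $0$. The claim follows from (U1)--(U3) on letting $\delta\to0$.

Being analytic and unimodal, $f_1$ and $f_2$ are strictly decreasing on $[0,\infty)$. For $u>0$ we get
\[
 f'(u)=\int_0^\infty f_1'(v)\bigl(f_2(u-v)-f_2(u+v)\bigr)\,dv<0 .
\]
Also $f''(0)<0$, since $f$ has a nonnegative Fourier transform.

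Fourier inversion in \eqref{eq:Pi} gives
\begin{equation}\label{eq:inversion}
 h_j-h_{j+1}=2(-1)^j+\sum_{i=1}^d\frac1{2\pi}\int_{-\pi}^\pi|U_i(e^{\mathrm it})|^2\tan(t/2)\sin(jt)\,dt .
\end{equation}
Let $j/L\to u$. We have $|\tan(t/2)\sin(jt)|\ll jt^2$. Substitute $t=\xi/L$ and use dominated convergence with \eqref{eq:fourier}. The $i$th term of the sum is
\[
 \frac{j\,U_i(1)^2}{2L^3}\Bigl(-\frac{f'(u)}u+o(1)\Bigr),
\]
where $f$ is the limit density for block $i$, and $f'(u)/u$ means $f''(0)$ if $u=0$. All these terms are eventually positive. Their sum tends to infinity because $n\gg N/\sqrt L$. Thus $h_j>h_{j+1}$.

\subsection{Case (II): the intermediate range}

Let $\epsilon>0$ be small. By Lemma~\ref{lem:chain}(i) and \eqref{eq:narrow}, we can fix $\delta$ so that all the variances below are at most $\epsilon^2L^2$. Call an inner segment \emph{narrow} if its width is at most $\delta L$. The remaining segments are bounded in number and have total width $O(L)$. Implied constants may now depend on $\delta$, but the constants $c_1,c_2,c_3,C_3$ below do not.

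\emph{Reduction to narrow segments.} Expand $\Pi$ according to the indices at the ends of all segments that are not narrow, in both $U_i$ and $U_i^\vee$. This writes $\Pi$ as a sum of boundedly many products $FG$. The polynomial $F\ne0$ collects those segments and the terminal vertices. It has nonnegative coefficients and exponents $O(L)$. We have $G=G^{(1)}G^{(2)\vee}$, where each $G^{(r)}$ is a product of one matrix entry for each maximal run of narrow segments. Put
\[
 \cD_m(G)=\sum_{i\ge0}(-1)^i(G_{m+i}-G_{m+i+1}).
\]
By \eqref{eq:Pi}, $h_j-h_{j+1}=\cD_j(\Pi)$. It is therefore enough to prove that $\cD_m(G)>0$ for each $G$ and all $m=j+O(L)$.

\emph{Choice of the tilt.} Put $\Lambda(\theta)=\log G(e^\theta)$. Then $0\le\Lambda''\le\epsilon^2L^2$ on $[-1,1]$. By \eqref{eq:comparable}, $\Lambda(1/L)-\Lambda(-1/L)=O(1)$, so $\Lambda'(0)=O(L)$. Again by \eqref{eq:comparable}, the values $G(e)$ for the different $G$ are comparable. Since $\Pi(e)\ge e^D$ and $\Pi(1)\le e^{O(L)}$, convexity gives
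\[
 \Lambda'(1)\ge\Lambda(1)-\Lambda(0)\ge D-O(L)>m .
\]
Hence $\Lambda'(\theta)=m$ for some $\theta\in(0,1)$. Moreover $\theta L\to\infty$, because $m/L\to\infty$. Choose a power of two $y$ with $2\le\theta y<4$, and put $s=L/y$. Then $s\to\infty$, and every $y'$-good segment with $y'\le y$ is narrow.

Write $G=\sum_\omega G^\omega$, where $\omega$ runs over pairs of routes through the narrow segments and $G^\omega$ is a product of strings. Give $\omega$ the probability $G^\omega(e^\theta)/G(e^\theta)$. Then $\cD_m(G)$ has the sign of $\EE\,\Gamma$, where
\[
 \Gamma(\omega)=\frac{e^{\theta m}\,\cD_m(G^\omega)}{G^\omega(e^\theta)} .
\]
We always have $|\Gamma|\le2$. By (R4) and Lemma~\ref{lem:chain}(ii), except with probability $e^{-c_1L}$ the product $G^\omega$ contains a string of length $2$. In that event $G^\omega=(1+z^{-1})V$, where $V$ is a product of strings, and
\[
 \Gamma=\frac{e^{\theta m}(V_m-V_{m+1})}{(1+e^{-\theta})V(e^\theta)} .
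\]
Let $J$ be the number of strings of $V$ with length in $[y,2y+1]$. By (R4) and Lemma~\ref{lem:chain}(ii), $J+1$ dominates a binomial variable with at least $s/K$ trials and success probability $c$.

\emph{The negative contribution.} If $V_m<V_{m+1}$, the center of $V$ exceeds $m$. Each string of length $\ell\ge y$ satisfies $\st\ell(e^\theta)/\ell\ge1+\theta^2(\ell^2-1)/24\ge9/8$. Therefore $V(e^\theta)\ge(9/8)^Je^{\theta m}V(1)$. If $\ell_1\ge\ell_2$ are the two greatest string lengths in $V$, then $|V_m-V_{m+1}|\le V(1)/(\ell_1\ell_2)$. Thus
\[
 |\Gamma|\le(8/9)^J\ell_2^{-2}.
\]
For powers of two $2\le y'\le y$, the good segments at scale $y'$ give $\PP(\ell_2<y')\ll e^{-cL/y'}$. Summing over $y'$ gives $\EE\,\ell_2^{-4}\ll y^{-4}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:negative}
 \EE\max(-\Gamma,0)\ll y^{-2}e^{-c_2s}+e^{-c_1L}.
\end{equation}

\emph{The positive contribution.} Put $\lambda(u)=\log V(e^u)$. The tilted mean of $G^\omega$, as a function of $\omega$, has expectation $m$ and variance at most $\epsilon^2L^2$. So, with probability at least $1/2$, the polynomial $V$ is defined, $J\ge cs/(2K)$, and
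\[
 |\lambda'(\theta)-m|\le3\epsilon L .
\]
Fix such an $\omega$. For all $u$ we have $\lambda''(u)\le\epsilon^2L^2$, by \eqref{eq:narrow}. The $J$ long strings give
\[
 \lambda''(u)\ge c_3sy^2=c_3Ly\qquad(\theta/2\le u\le2\theta).
\]
For small $\epsilon$, the values of $\lambda'$ on this interval therefore cover $[m-c_3L/2,\,m+c_3L/2]$. In particular $V_m$ and $V_{m+1}$ are positive.

Define $\theta'$ by $V_{m+1}=e^{-\theta'}V_m$. By log-concavity, $m$ is a mode of $V$ tilted by $\theta'$. Apply (U4) after adding an independent uniform variable on $[-\frac12,\frac12]$. This gives $|\lambda'(\theta')-m|\le3\epsilon L$, and hence $|\theta'-\theta|\le6\epsilon/(c_3y)\le\theta/2$. By Chebyshev's inequality the mode has probability $\gg1/L$, that is,
\[
 V_m\gg L^{-1}\exp\bigl(\lambda(\theta')-\theta'm\bigr).
\]
By convexity,
\[
 \lambda(\theta')-\theta'm\ \ge\ \lambda(\theta)-\theta m+(\theta'-\theta)(\lambda'(\theta)-m)\ \ge\ \lambda(\theta)-\theta m-C_3\epsilon^2s .
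\]
Since $V_m-V_{m+1}\gg V_m/y$, we conclude that
\begin{equation}\label{eq:positive}
 \EE\max(\Gamma,0)\gg y^{-2}s^{-1}e^{-C_3\epsilon^2s}.
\end{equation}

Choose $\epsilon$ so that also $C_3\epsilon^2<\min(c_1,c_2)$. Since $s\to\infty$ and $s,y\le L$, the bound \eqref{eq:positive} eventually exceeds \eqref{eq:negative}. Hence $\cD_m(G)>0$ and $h_j>h_{j+1}$.

\subsection{Case (III): the outer range}

Sum \eqref{eq:increment} over the stopped word, and expand each $P'$ and $Q'$ into routes. This writes $H$ as the multiplicity polynomial of the terminal seaweed, which has degree $O(\sqrt L)$, plus a sum of products of strings.

Consider one such product, with center $\gamma$ and string lengths $\ell_i$. Put $r=\sum(\ell_i-1)/2$. Each string coming from a step has center at most $(\ell_i+1)/2$ in absolute value, and there are $O(L)$ steps. Thus $\gamma\le r+O(L)$. Since no cancellation occurs, $\gamma+r\le D$. Therefore
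\[
 \gamma\le D/2+O(L).
\]
All string lengths are $O(L)$, while $j>2D/3$ and $D/L\to\infty$. So every product contributes a nonnegative amount to $h_j-h_{j+1}$. A product of top degree $D$ contributes a positive amount, by \eqref{eq:CG}. This completes the proof of Theorem~\ref{thm:criterion}.\qed

\section{Counting Frobenius seaweeds}

\begin{proof}[Proof of Theorem~A]
There are $\asymp N^{d-1}$ integer vectors $x\in\cC_q$ with $n(x)\le N$. Fix a regular stopped word with final form $S$. The vectors whose expansion begins with this word correspond bijectively to the integer vectors $x^*\in\cC_2$ with $S(x^*)\le N$. The form $S$ is balanced and $\wmax\le NL^{-1/4}$, so their number is $1+O(L^{-1/4})$ times the volume of $\{S\le N\}$. That volume is $N^{d-1}\int e^{-S}/(d-1)!$, which is proportional to the probability of the word. Different stopped words give disjoint sets of vectors.

By Proposition~\ref{prop:regular}, for every $\epsilon>0$ there is thus a $K$ such that, for large $N$, all but $\epsilon N^{d-1}$ of the vectors begin with a $K$-regular word. By Theorem~\ref{thm:criterion}, only $o(N^{d-1})$ members of $\cF_{p,q}(N)$ fail to be strictly unimodal.

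It remains to show that $|\cF_{p,q}(N)|\gg N^{d-1}$. The alternating chain $(1,2,2,\ldots\mid2,2,\ldots)$ on $d-1$ vertices is Frobenius and has $d$ blocks. Applying inverse steps gives a fixed Frobenius vector $x^*\in\cC_2$. Let $R$ be a large constant, and stop at the first renewal with $\wmax\ge N/R^2$. As in \eqref{eq:overshoot}, we have $\wmax\le N/R$ at that time with probability at least $1/2$. Each such word has probability $O((R^2/N)^{d-1})$, by Lemma~\ref{lem:weights}(i). There are therefore $\gg N^{d-1}$ of them. Their inverses carry $x^*$ to distinct members of $\cF_{p,q}(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Put $k=\lceil L^2\rceil$ and $N'=cN/k^2$, with $c$ small. By the preceding proof and (R1), there are $\gg N'^{\,d-1}$ Frobenius vectors in $\cC_1$ with $n\le N'$ whose potentials can be taken to be $O(L\log L)$. Apply the inverse of a fixed word from $\cC_1$ to $\cC_1$ whose matrix is positive. All blocks of each resulting vector then have a common order of magnitude, say $\nu$. Now apply the following inverse steps, which are the same for all the vectors.

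\begin{enumerate}
\item Alternate inverse top and bottom steps with digit $1$. These act only on positions $1,2,3$ and keep those entries comparable. Stop in $\cC_1$ after $O(\log k)$ steps, when these entries have order $k^2\nu$.
\item Apply four inverse top steps with digit $0$, ending in $\cC_5$. Positions $1,2,6$ now have size of order $k^2\nu$, and all other positions have size of order $\nu$. All potentials are still $o(k)$.
\item Apply two inverse bottom steps with digit $k$. They act on positions $5,4$ and then on positions $4,3$. Positions $3$ and $4$ now have size of order $k^2\nu$, and position $5$ has size $O(k\nu)$. By \eqref{eq:hist}, the potentials in positions $3$ and $4$, divided by $k$, have as their limit law the triangular density $\tau$ on $[0,2]$.
\item Apply the inverse of a fixed word with positive matrix, ending in $\cC_q$.
\end{enumerate}

This gives $\gg N^{d-1}L^{-4(d-1)}$ distinct members of $\cF_{p,q}(N)$. Take any sequence of them with $N\to\infty$. Along a subsequence, the potentials in block $i$, divided by $k$, have limit law $\alpha_i\delta_0+(1-\alpha_i)\tau$ with $0<\alpha_i<1$. The normalized coefficients of $\Pi$, rescaled in the same way, converge weakly to a law whose density for $u>0$ is a positive combination of the functions
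\[
 \alpha_i(1-\alpha_i)\,\tau(u)+(1-\alpha_i)^2\int\tau(v)\tau(v+u)\,dv .
\]
At $u=0$ the first term has positive right derivative and the second has derivative zero. The limit law is symmetric, so it is not unimodal. If the spectra were unimodal, then $\Pi_j=h_j+h_{j+1}$ would be nonincreasing for $j\ge1$, and so would the limit density for $u>0$. Hence all these spectra are nonunimodal for large $N$.
\end{proof}

\section{Boundary questions}

Theorem~A gives no rate, because Case~(I) uses compactness. In view of Theorem~B, it is natural to ask whether the proportion of exceptions has the order of a negative power of $\log N$. We have not tried to optimize the exponent or the number of blocks in Theorem~B. In particular, our results do not decide whether every Frobenius parabolic with three blocks has a unimodal spectrum.

Theorem~A also averages over $n\le N$ and keeps the number of blocks fixed. A version for a single $n$ would require counting lattice points on the slices $S=n$. When the number of blocks is allowed to grow with $n$, the constants in Proposition~\ref{prop:return} degenerate, and the frequency of unimodality is not determined by our method.

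\appendix
\section{A direct check of the step formulas}

The chain $(1,2\mid2,1)$ has potential $(1,0,1)$, top histograms $P'=z$ and $Q'=1+z$, and centered character $\Theta'=2\st2$. The inverse top step with digit $1$ gives the parabolic $\q(8\mid5,2,1)$. Formula \eqref{eq:hist} predicts
\[
 P=2z+3+2z^{-1}+z^{-2},\qquad Q=2+2z^{-1}+z^{-2}.
\]
This agrees with the potential $(0,-1,0,-2,-1,1,0,1)$ read from the meander. Formula \eqref{eq:increment} gives
\[
 \Theta=3\st2+\st2^3(2z+1+2z^{-1}),
\]
so $(h_1,h_2,h_3)=(14,7,2)$. The total multiplicity is $46$, which is the dimension of the parabolic. Counting pairs of vertices within blocks gives $(\Pi_1,\Pi_2,\Pi_3)=(21,9,2)$, in agreement with \eqref{eq:Pi}.

\end{document}
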